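# On the points of differentiability of the multiplicative autocorrelation of the fractional part

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balazard and Martin determined the points at which $A(x)=\int_0^\infty\{t\}\{xt\}\,t^{-2}dt$ is differentiable. We give a short proof of their theorem, using only partial summation, the multiplication formula for the first Bernoulli function and two textbook facts about convergents. It also shows that neither one-sided derivative exists at the remaining points. The same method gives their refinement of a theorem of Wilton, La Bretèche and Tenenbaum.

**Keywords.** Fractional part, autocorrelation, continued fractions, Bernoulli function.

## 1. Introduction

For $x\ge0$ let
$$A(x)=\int_0^\infty\{t\}\{xt\}\,\frac{dt}{t^2},$$
where $\{t\}=t-\lfloor t\rfloor$. This function arises from Nyman's criterion for the Riemann hypothesis. Báez-Duarte, Balazard, Landreau and Saias [1] showed that it has no derivative at rational points, and asked where it has one. Balazard and Martin gave the answer [3, Théorème 1]. Derivatives are understood to be finite.

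**Theorem 1.** *The function $A$ is differentiable at $x\ge0$ if and only if $x$ is irrational and the denominators $q_j$ of its convergents make the series*
$$\sum_{j\ge0}(-1)^j\frac{\log q_{j+1}}{q_j}\tag{1}$$
*converge. At every other point, $A$ has no one-sided derivative.*

The last assertion rules out a possibility left open in [3, §3.5].

Let $B_1(z)=\{z\}-\frac12$ for $z\notin\mathbb Z$, and $B_1(z)=0$ for $z\in\mathbb Z$. The proof in [3] passes from $A$ to the series $\varphi_1(t)=\sum_{n\ge1}B_1(nt)/n$, and from there to Wilton's function $\mathcal W$ by iterating an approximate functional equation. It then studies the local means of $\mathcal W$, using estimates for the iterates of the Gauss map established in [2].

We work instead with the finite sums
$$\varphi_1(t,v)=\sum_{1\le n<v}\frac{B_1(nt)}n .\tag{2}$$
Cutting off the integral that defines $A$ reduces the difference quotient between $x$ and $x+h$ to a mean of such sums, with $v$ of order $h^{-2}$. Sums of this length can be estimated uniformly for $t$ between $x$ and $x+h$, using the convergents of $x$ alone. No functional equation is needed, and the continued fraction of $t$ is never considered.

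The same estimate also gives the second theorem of [3]. It concerns the series
$$\psi_1(x)=-\frac1\pi\sum_{n\ge1}\frac{\tau(n)}n\sin(2\pi nx),$$
where $\tau$ is the divisor function. The definitions of $\mathcal W$, $G$ and $\delta$ are recalled in §6.1.

**Theorem 2.** *The series $\varphi_1$, $\psi_1$ and $\mathcal W$ have the same set of convergence, and on this set $\varphi_1=\psi_1=-\frac12\mathcal W+G+\delta$.*

The criterion for $\psi_1$ is due to Wilton [13]. The criterion for $\varphi_1$ and the equality $\varphi_1=\psi_1$ are due to La Bretèche and Tenenbaum [7], and the last equality to Balazard and Martin, who developed their method further in [4, 5].

The paper has two parts.

*First part: points of differentiability of $A$.* After fixing notation in §2, we estimate the sums (2) in §3. The proof of Theorem 1 is complete at the end of §4.

*Second part: the series $\varphi_1$, $\psi_1$ and $\mathcal W$.* We compare $\varphi_1$ with $\psi_1$ in §5 and prove Theorem 2 in §6. Nothing in this part is used in the first.

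Several ingredients are borrowed. Estimating $\sum B_1(nx)$ through the convergents of $x$ is classical (Hardy and Littlewood [8], Ostrowski [11]), and the first bound of Lemma 1 is a form of the Denjoy–Koksma inequality. Proposition 2 is a truncated form of an identity in [1]. Testing differentiability along one increment for each convergent is an idea of [3, §3.5]. At a fixed point, Bettin [6] obtained from [7] a formula for the partial sums of $\psi_1$ that resembles Proposition 1; what matters here is uniformity on a neighbourhood of that point. For related series, see Schoissengeier [12] and Kumchev [10].

Implied constants are absolute unless a subscript indicates otherwise. The rate of a term $o(1)$ may depend on $x$.

## 2. Continued fractions

Let $x$ be irrational. Its convergents $p_j/q_j$ are reduced fractions with $1=q_0\le q_1<q_2<\cdots$, and (see [9, Chapter I])
$$q_{j+2}\ge2q_j,\qquad \frac1{2q_jq_{j+1}}<(-1)^j\Big(x-\frac{p_j}{q_j}\Big)<\frac1{q_jq_{j+1}}.\tag{3}$$
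We put
$$\varepsilon_j=2^{-j/4},\qquad h_k=\frac1{2q_k^2},\qquad W_k=\sum_{0\le j<k}(-1)^j\frac{\log q_{j+1}}{q_j}.$$

The first part of (3) gives $q_j/q_i\gg2^{(j-i)/2}$ for $i\le j$. Hence
$$\frac{\log(2q_j)}{q_j}\ll\varepsilon_j,\qquad\text{and}\qquad \frac1{q_i}+\frac{q_i}{q_j}\ll\varepsilon_j\quad\text{for } i=\lfloor j/2\rfloor.\tag{4}$$
The second part shows that, whenever $|t-x|\le h_k$,
$$\Big|t-\frac{p_j}{q_j}\Big|\le\frac2{q_j^2}\quad(j\le k),\qquad 0<(-1)^j\Big(t-\frac{p_j}{q_j}\Big)<\frac2{q_jq_{j+1}}\quad(j<k).\tag{5}$$

## 3. The partial sums of $\varphi_1$ and their local behaviour

### 3.1. The sum over a block

We use the multiplication formula
$$\sum_{r=0}^{q-1}B_1(z+r/q)=B_1(qz),\tag{6}$$
whose two sides have period $1/q$ and agree on $[0,1/q)$.

**Lemma 1.** *Let $t=p/q+\theta$, where $q\ge1$, $\gcd(p,q)=1$ and $|\theta|\le2/q^2$. For every integer $m\ge1$, the sum $\Sigma=\sum_{m\le n<m+q}B_1(nt)$ satisfies*
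$$\Sigma=O(1)\qquad\text{and}\qquad\Sigma=-\tfrac12\operatorname{sgn}\theta+O\big(q(m+q)|\theta|\big).$$

**Proof.** Let $a$ and $b$ be the least and the greatest of the numbers $n\theta$ with $m\le n<m+q$. Then $b-a\le q|\theta|$. Since $B_1(z)-z$ is nonincreasing,
$$B_1(np/q+b)-q|\theta|\le B_1(nt)\le B_1(np/q+a)+q|\theta|.$$
The integers $np$ run through all residues modulo $q$. Summing over $n$ and using (6), we get
$$B_1(qb)-q^2|\theta|\le\Sigma\le B_1(qa)+q^2|\theta|.$$
The two assertions follow, because $|B_1(z)|\le\frac12$ and $|B_1(z)+\frac12\operatorname{sgn}z|\le|z|$ for all real $z$. ∎

Write $S(t,u)=\sum_{1\le n<u}B_1(nt)$. For $1\le w\le v$, partial summation gives
$$\sum_{w\le n<v}\frac{B_1(nt)}n=\frac{S(t,v)}v-\frac{S(t,w)}w+\int_w^vS(t,u)\frac{du}{u^2}.\tag{7}$$

### 3.2. A uniform estimate near an irrational number

**Proposition 1.** *For each irrational $x$ there is a number $R(x)=O(1)$ such that, as $k\to\infty$,*
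$$\varphi_1(t,v)=R(x)-\frac12W_k+O\Big(\frac{\log v}{q_k}\Big)+o(1)\tag{8}$$
*uniformly for $|t-x|\le h_k$ and $v\ge q_k$.*

**Proof.** By (5), Lemma 1 applies to $t$ with each of the fractions $p_j/q_j$, $j\le k$.

Fix $j\le k$ and put $i=\lfloor j/2\rfloor$. A run of fewer than $q_j$ consecutive terms $B_1(nt)$ consists of at most $q_j/q_i$ blocks of length $q_i$ and fewer than $q_i$ other terms. By Lemma 1 and (4), its sum is $\ll q_j/q_i+q_i\ll\varepsilon_jq_j$.

For $u\ge q_j$, cut $S(t,u)$ into $u/q_j+O(1)$ blocks of length $q_j$ and one such run. The two assertions of Lemma 1, together with (5), give
$$S(t,u)\ll\frac u{q_j}+\varepsilon_jq_j\qquad(j\le k),\tag{9}$$
$$S(t,u)=-\frac{(-1)^ju}{2q_j}+O\Big(\frac{u^2}{q_jq_{j+1}}+\varepsilon_jq_j\Big)\qquad(j<k).\tag{10}$$

Insert (10) in (7) on the range $q_j\le n<q_{j+1}$. The main term contributes $-(-1)^j\log(q_{j+1}/q_j)/(2q_j)$, and the error contributes $O(1/q_j+\varepsilon_j)$. By (4), therefore,
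$$r_j(t):=\sum_{q_j\le n<q_{j+1}}\frac{B_1(nt)}n+(-1)^j\frac{\log q_{j+1}}{2q_j}\ll\varepsilon_j\qquad(j<k).\tag{11}$$
On the remaining range $q_k\le n<v$, use (7) and (9) with $j=k$. Altogether,
$$\varphi_1(t,v)=\sum_{j<k}r_j(t)-\frac12W_k+O\Big(\frac{\log v}{q_k}+\varepsilon_k\Big).$$

At $t=x$, the bound (11) holds for every $j$. So $R(x)=\sum_{j\ge0}r_j(x)$ converges and is $O(1)$. For $J\le k$, (11) also gives
$$\Big|\sum_{j<k}r_j(t)-R(x)\Big|\le\sum_{j<J}|r_j(t)-r_j(x)|+O(\varepsilon_J).$$
Each $r_j$ is continuous at $x$, because $x$ is irrational. Since $|t-x|\le h_k$, we obtain (8) by letting $k\to\infty$ and then $J\to\infty$. ∎

## 4. Local behaviour of $A$ and end of the proof of Theorem 1

### 4.1. Relation between $A$ and the partial sums of $\varphi_1$

As $B_1$ has a bounded primitive, integration by parts gives $\int_0^T\{u\}\,du/u=\frac12\log T+\text{const}+O(1/T)$ for $T\ge1$. Hence there is a constant $c$ such that
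$$\frac12\sum_{1\le n<v}\frac1n-\int_0^T\{u\}\frac{du}u=\frac12\log\frac vT+c+O\Big(\frac1v+\frac1T\Big)\qquad(v,T\ge1).\tag{12}$$
Put $C(x)=A(x)+c-\frac12\log x$.

**Proposition 2.** *Let $x>0$, $0<|h|\le x/2$ and $T\ge1+2x$. Let $\mu$ be the probability measure proportional to $dt/t^2$ on the interval between $x$ and $x+h$. Then*
$$x\,\frac{A(x+h)-A(x)}h=C(x)+\int\varphi_1(t,T/t)\,d\mu(t)+O_x\Big(|h|+\frac1{T|h|}\Big).$$

**Proof.** For every $y>0$, a change of variable gives
$$\frac{A(y)}y=\int_0^T\{u\}\{u/y\}\frac{du}{u^2}+O(1/T).$$
Let $y<z$ be the numbers $x$ and $x+h$ in increasing order. For $u>0$ we have
$$\{u/z\}-\{u/y\}=\sum_{n\ge1}\mathbf 1_{[ny,nz)}(u)-u\int_y^z\frac{dt}{t^2}.$$
Multiply by $\{u\}/u^2$, integrate over $0<u<T$, and put $u=nt$ in the $n$th term. Only finitely many terms occur, and we get
$$\frac{A(z)}z-\frac{A(y)}y=\int_y^z\bigg(\sum_{1\le n<T/t}\frac{\{nt\}}n-\int_0^T\{u\}\frac{du}u\bigg)\frac{dt}{t^2}+O(1/T).$$
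For irrational $t$, (12) shows that the expression in parentheses equals
$$\varphi_1(t,T/t)+c-\tfrac12\log x+O_x(|h|+1/T).$$
Now divide by $\int_y^zdt/t^2=|h|/(yz)$. The left side becomes
$$\frac{yA(z)-zA(y)}{z-y}=x\,\frac{A(x+h)-A(x)}h-A(x),$$
which proves the proposition. ∎

### 4.2. Behaviour of $A$ near a rational number

There is no right derivative at $0$, since $A(0)=0$ and $A(h)/h\ge\int_0^{1/h}\{u\}\,du/u\to\infty$ as $h\to0^+$. At the other rational points, the following estimate excludes both one-sided derivatives. A more precise expansion is in [1].

**Proposition 3.** *If $x=p/q$ with $p,q$ coprime positive integers, then*
$$\frac{A(x+h)-A(x)}h=-\frac{\operatorname{sgn}h}{2p}\log\frac1{|h|}+O_x(1)\qquad(h\to0).$$

**Proof.** Let $|h|\le2/q^2$, and let $t$ lie strictly between $x$ and $x+h$. Cutting $S(t,u)$ into blocks of length $q$, we obtain from Lemma 1
$$S(t,u)=-\frac{\operatorname{sgn}h}{2q}\,u+O(u^2|h|+q)\qquad(u\ge1).$$
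By (7),
$$\varphi_1(t,v)=-\frac{\operatorname{sgn}h}{2q}\log v+O(v|h|+q)\qquad(v\ge1).$$
Apply Proposition 2 with $T=1/|h|$. ∎

### 4.3. Behaviour of $A$ near an irrational number

Let $x>0$ be irrational. For $0<|h|\le h_k$, apply Proposition 2 with $T=h^{-2}$. When $k$ is large, we have $q_k\le T/t\le|h|^{-3}$ on the support of $\mu$, so Proposition 1 applies to the integrand. Thus, as $k\to\infty$,
$$x\,\frac{A(x+h)-A(x)}h=C(x)+R(x)-\frac12W_k+O\Big(\frac{\log(1/|h|)}{q_k}\Big)+o(1)\tag{13}$$
uniformly for $0<|h|\le h_k$.

Suppose that $A$ has a right or a left derivative at $x$. Take $h=h_k$ or $h=-h_k$ accordingly. Then $\log(1/|h|)/q_k=\log(2q_k^2)/q_k\to0$. By (13), $W_k$ has a finite limit, so (1) converges.

Conversely, suppose that (1) converges. For small $h\ne0$, choose $k$ with $h_{k+1}<|h|\le h_k$. As $h\to0$ we have $k\to\infty$, and
$$\frac{\log(1/|h|)}{q_k}\le\frac{\log(2q_{k+1}^2)}{q_k}\to0$$
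because the terms of (1) tend to zero. By (13), $A$ is differentiable at $x$.

Together with §4.2, this proves Theorem 1. ∎

## 5. Link between the series $\varphi_1$ and $\psi_1$

Let $\psi_1(x,V)$ be the sum of the terms of $\psi_1(x)$ with $n<V$. Write $\|z\|$ for the distance from $z$ to $\mathbb Z$.

**Proposition 4.** *Put $E(v)=\psi_1(x,v^2)-\varphi_1(x,v)$. If $x$ is rational, then $E(v)\to0$ as $v\to\infty$. If $x$ is irrational, then $E(v)=O((\log v)/q_k)+o(1)$ as $k\to\infty$, uniformly for $v\ge q_k$.*

**Proof.** Assume $v\ge2$. For $w\ge1$, let $\rho(z,w)=\sum_{m\ge w}\sin(2\pi mz)/(\pi m)$. This vanishes for $z\in\mathbb Z$. We use the classical facts $\rho(z,1)=-B_1(z)$ and $\rho(z,w)\ll\min(1,1/(w\|z\|))$.

Write $\psi_1(x,v^2)$ as a sum over the pairs $(m,n)$ with $mn<v^2$, and separate the cases $n<v$ and $n\ge v$, as in Dirichlet's hyperbola method. In the second case $m<v$, and we exchange the names of $m$ and $n$. This gives
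$$E(v)=\sum_{1\le n<v}\frac{2\rho(nx,v^2/n)-\rho(nx,v)}n\ll\sum_{\substack{1\le n<v\\ nx\notin\mathbb Z}}\frac1n\min\Big(1,\frac1{v\|nx\|}\Big).$$
For $x=p/q$, the last sum is $\ll(q\log v)/v$.

Let $x$ be irrational. The best approximation property [9] and (3) give
$$\|nx\|\ge|q_{k-1}x-p_{k-1}|>\frac1{2q_k}\qquad(0<n<q_k).$$
So any $q_k$ consecutive multiples of $x$ are at least $1/(2q_k)$ apart modulo $1$. The blocks $lq_k\le n<(l+1)q_k$ with $l\ge1$ therefore contribute
$$\ll\sum_{1\le l\le v/q_k}\frac1{lq_k}\Big(1+\frac{q_k\log(2q_k)}v\Big)\ll\frac{\log v}{q_k}+\frac{(\log v)^2}v.$$
For the block $0\le n<q_k$, the same spacing gives $\sum_{0<n<q_k}\|nx\|^{-2}\ll q_k^2\le v^2$. By the Cauchy–Schwarz inequality, the terms with $N<n<q_k$ contribute $O(N^{-1/2})$, for any $N\ge1$. The terms with $n\le N$ contribute $O_{x,N}(1/v)$. Let $k\to\infty$ and then $N\to\infty$. ∎

## 6. Conclusion of the proof of Theorem 2

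### 6.1. The functions $\mathcal W$, $G$ and $\delta$

We follow the definitions of [3]. The three functions have period $1$, so let $0\le x<1$. Put $\alpha_0=x$, and $\alpha_{j+1}=\{1/\alpha_j\}$ as long as $\alpha_j\ne0$. Let $K$ be the index with $\alpha_K=0$, or $K=\infty$ if $x$ is irrational. Put $\beta_{-1}=1$, $\beta_j=\alpha_0\cdots\alpha_j$, and
$$F(x)=\frac{x+1}2A(1)-A(x)-\frac x2\log x,\qquad F(0)=\frac{A(1)}2.$$
Then
$$\mathcal W(x)=\sum_{0\le j<K}(-1)^j\beta_{j-1}\log\frac1{\alpha_j},\qquad G(x)=\sum_{0\le j\le K}(-1)^j\beta_{j-1}F(\alpha_j).$$
Finally, $\delta(x)=(-1)^{K+1}A(1)/(2q)$ if $x=p/q$ in lowest terms, and $\delta(x)=0$ if $x$ is irrational.

For irrational $x$, we have the standard identities $\beta_j=|q_jx-p_j|$ and $q_j\beta_{j-1}+q_{j-1}\beta_j=1$, where $q_{-1}=0$. With (3) they give
$$\beta_{j-1}=\frac1{q_j}+O\Big(\frac1{q_{j+1}}\Big),\qquad\log\frac1{\alpha_j}=\log\frac{\beta_{j-1}}{\beta_j}=\log\frac{q_{j+1}}{q_j}+O(1).$$
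Hence, by (4),
$$\beta_{j-1}\log\frac1{\alpha_j}=\frac{\log q_{j+1}}{q_j}+O(\varepsilon_j).\tag{14}$$
Also $G(x)=O(1)$, since $F$ is bounded on $[0,1]$.

### 6.2. Functional equation of $\varphi_1$

The next relation is a limiting form of an identity in [1]; see [3, §4.2.1].

**Proposition 5.** *For $x>0$, we have $\varphi_1(x,v)+x\varphi_1(1/x,xv)\to F(x)+\frac12\log x$ as $v\to\infty$.*

**Proof.** Between its jumps, $f(t)=\{t\}\{xt\}$ has derivative $\{xt\}+x\{t\}$. Its jump at $t>0$ is
$$-\mathbf 1_{\mathbb Z}(t)\big(B_1(xt)+\tfrac12\big)-\mathbf 1_{\mathbb Z}(xt)\big(B_1(t)+\tfrac12\big),$$
including when $t$ and $xt$ are both integers. Integrating $\int_0^vf(t)\,dt/t^2$ by parts, we find
$$A(x)+o(1)=\int_0^{xv}\{u\}\frac{du}u-\sum_{1\le n<v}\frac{B_1(nx)+\frac12}n+x\int_0^v\{u\}\frac{du}u-x\sum_{1\le n<xv}\frac{B_1(n/x)+\frac12}n.$$
By (12), the limit in the statement exists and equals $-(1+x)c-A(x)+\frac{1-x}2\log x$. It vanishes for $x=1$, so $c=-A(1)/2$, and the result follows. ∎

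### 6.3. The common value of the series

For $0<x<1$, Proposition 5 shows that $\varphi_1(x)$ converges if and only if $\varphi_1(\alpha_1)$ does, and that then
$$\varphi_1(x)=F(x)-\tfrac12\log(1/x)-x\varphi_1(\alpha_1).$$
At a point of convergence, iteration gives, for every integer $k$ with $0\le k\le K$,
$$\varphi_1(x)=\sum_{0\le j<k}(-1)^j\beta_{j-1}\Big(F(\alpha_j)-\frac12\log\frac1{\alpha_j}\Big)+(-1)^k\beta_{k-1}\varphi_1(\alpha_k).\tag{15}$$

**The rational case.** Let $x=p/q$ in lowest terms. Since $\alpha_K=0$ and $\varphi_1(0)=0$, the series $\varphi_1(x)$ converges. By Proposition 4, $\psi_1(x)$ converges to the same sum. Euclid's algorithm gives $\beta_{K-1}=1/q$, so (15) with $k=K$ reads $\varphi_1(x)=-\frac12\mathcal W(x)+G(x)+\delta(x)$.

**The irrational case.** By Propositions 1 and 4, both $\varphi_1(x,v)$ and $\psi_1(x,v^2)$ are given by the right side of (8). Taking $v=q_k$ shows that convergence of either series implies that of (1). Conversely, if (1) has a sum $W_\infty$, taking $q_k\le v<q_{k+1}$ shows that both series converge to $R(x)-\frac12W_\infty$. By (14), $\mathcal W(x)$ also converges exactly when (1) does, and then $\mathcal W(x)=W_\infty+O(1)$.

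It follows that $H=\varphi_1+\frac12\mathcal W-G$ is bounded on the set of irrational points of convergence. If $x$ belongs to this set, so does every $\alpha_k$. By (15) and the definitions of $\mathcal W$ and $G$,
$$H(x)=(-1)^k\beta_{k-1}H(\alpha_k)\qquad(k\ge0).$$
As $\beta_{k-1}\to0$, we get $H(x)=0$. This proves Theorem 2. ∎
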